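\documentclass[letterpaper]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}

\begin{document}

\title{A short proof of the reflection relations for companion bases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A skew-symmetrizable matrix which can be mutated to an acyclic one is realized by certain bases of real roots in a Kac-Moody root system, called companion bases. A theorem of Seven says that, for an admissible choice of signs, the reflections in such a basis generate the Weyl group and obey relations read off from the edges and oriented cycles of the diagram. We give a short proof. The relations come from a single inner product, without mutations. For generation, we compare the given basis with the c-vectors and apply the Perron-Frobenius theorem to the sum of the simple reflections. The original assumption on the mutation class is not needed.
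\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An acyclic skew-symmetrizable matrix defines both a cluster algebra and a Kac-Moody Weyl group. Mutation usually destroys acyclicity, but the mutated matrices still carry information about the group. In finite type, Barot and Marsh \cite{BM} extracted a presentation of the Weyl group from each of them. For arbitrary type, Seven \cite{S7} attached to each of them a generating set of reflections, together with relations extending those of Barot and Marsh. The purpose of this note is to give a simpler proof of Seven's theorem.

We begin with the definitions. An $n\times n$ integer matrix $B$ is \emph{skew-symmetrizable} if there is a positive diagonal matrix $D$ making $DB$ skew-symmetric. Write $[x]_+=\max\{x,0\}$. The \emph{mutation} $B'=\mu_k(B)$ is obtained by negating row $k$ and column $k$ and setting
\begin{equation}
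\label{eq:mut}
B'_{i,j}=B_{i,j}+\operatorname{sgn}(B_{i,k})[B_{i,k}B_{k,j}]_+\qquad (i,j\ne k).
\end{equation}
The \emph{diagram} $\Gamma(B)$ has vertices $1,\dots,n$ and, whenever $B_{j,i}>0$, an edge $i\to j$ of weight $|B_{i,j}B_{j,i}|$. A \emph{cycle} of $\Gamma(B)$ always means an induced (chordless) cycle, oriented or not. We call $B$ \emph{acyclic} if no cycle is oriented.

A \emph{quasi-Cartan companion} of $B$ is a symmetrizable matrix $A$ with $A_{i,i}=2$ and $|A_{i,j}|=|B_{i,j}|$ for $i\ne j$ \cite{BGZ}. For a cycle $Z$, let $\sigma_A(Z)$ be the sign of the product of the numbers $-A_{i,j}$ over the edges $\{i,j\}$ of $Z$. The companion is \emph{admissible} if $\sigma_A(Z)=-1$ exactly when $Z$ is oriented \cite{S3}.

Fix an acyclic matrix $B_0$. Its companion $A_0$ with nonpositive off-diagonal entries is a generalized Cartan matrix. Let $\alpha_i$ be the simple roots of $A_0$, and let $Q=\bigoplus\ZZ\alpha_i$ be the root lattice. The Weyl group $W$ is generated by the reflections $s_i:\alpha_j\mapsto\alpha_j-(A_0)_{i,j}\alpha_i$. The set of real roots is $\Phi=W\{\alpha_1,\dots,\alpha_n\}$, and each $\beta\in\Phi$ has a reflection $s_\beta\in W$. A \emph{companion basis} for $A$ is a basis $\beta_1,\dots,\beta_n$ of $Q$, made of real roots, such that $A_{i,j}=\langle\beta_j,\beta_i^\vee\rangle$ \cite{P,BM}. Finally, put
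$$m(0)=2,\quad m(1)=3,\quad m(2)=4,\quad m(3)=6,\quad m(x)=\infty\ \text{ for } x\geq4.$$

\begin{theorem}
\label{th:main}
Let $B$ be obtained from $B_0$ by a sequence of mutations, let $A$ be an admissible quasi-Cartan companion of $B$, and let $\beta_1,\dots,\beta_n$ be any companion basis for $A$. Then the reflections $t_i=s_{\beta_i}$ generate $W$. Moreover:
\begin{enumerate}
\item[(i)] Each $t_i$ has order $2$.
\item[(ii)] For $i\neq j$, the product $t_it_j$ has order $m(|B_{i,j}B_{j,i}|)$.
\item[(iii)] Label an oriented cycle of $\Gamma(B)$, starting from any of its vertices, as
$$1\xrightarrow{w_1}2\xrightarrow{w_2}\cdots\xrightarrow{w_{d-1}}d\xrightarrow{w_d}1,$$
and put $q_j=\sqrt{w_j}$. Then $t_1t_2\cdots t_{d-1}t_dt_{d-1}\cdots t_2$ has order $m(x)$, where $x=(q_1\cdots q_{d-1}-q_d)^2$.
\end{enumerate}
\end{theorem}

\noindent
This is \cite[Theorem~1.1]{S7}. It is stated there under the assumption that the whole mutation class has admissible companions, which was later proved in \cite{S8}. We use neither the assumption nor that result.

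The proof in \cite{S7} rests on a mutation operation for companions and on the fact that this operation preserves admissibility, which comes from a case analysis in \cite{S6}. The relations (iii) are obtained there by mutating around the cycle, and generation by mutating back to $B_0$. We do not need this machinery. For (iii) we write down one root and take one inner product; this is a stripped-down form of the calculation used in \cite{S7} for relations on several cycles. For generation we use the c-vectors, whose admissibility follows from one short induction (Lemma~\ref{lem:c}). Apart from textbook facts, we quote only Theorem~\ref{th:RS}, which is also the starting point of \cite{S8} and says nothing about admissibility or about other companion bases.

We also supply a missing step. The argument for generation in \cite{S7} ends with real roots whose reflections obey the same relations as the $s_i$. This alone does not make them generate $W$. In type $A_1^{(1)}$, for instance, the roots $\alpha_1$ and $\alpha_1+2\alpha_2$ have matrix of pairings $A_0$, while their reflections generate a subgroup of index two. Lemma~\ref{lem:rigid} shows that this cannot happen for a basis of $Q$. The closest result we know is that of Raghavan, Roy and Viswanath \cite[Section~4]{RRV} for hyperbolic type, proved using the arithmetic description of the roots available in that type.

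Section~\ref{sec:pre} lists the facts we quote, and Section~\ref{sec:proof} contains the proof.

\section{Preliminaries}
\label{sec:pre}

We first recall some basics from \cite[Chapters~3--6]{K}. Let $D$ skew-symmetrize $B_0$. The space $V=Q\otimes\RR$ carries the $W$-invariant symmetric form $(\alpha_i,\alpha_j)=(DA_0)_{i,j}$. For $\beta\in\Phi$ we have $(\beta,\beta)>0$ and
$$\beta^\vee=\frac{2\beta}{(\beta,\beta)},\qquad \langle y,\beta^\vee\rangle=(y,\beta^\vee),\qquad s_\beta(y)=y-\langle y,\beta^\vee\rangle\beta .$$
These pairings are integers for $y\in Q$. We write $y\geq z$ if $y-z$ is a nonnegative combination of the simple roots.

\begin{enumerate}
\item[(a)] Each real root is positive or negative, and is supported on one connected component of $\Gamma(B_0)$. If $\beta>0$ and $\alpha_k$ occurs in $\beta$, then $\beta-\alpha_k$ and $\beta^\vee-\alpha_k^\vee$ are both $\geq0$, because the coordinates of roots and coroots are integers.

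\item[(b)] Let $T$ be the set of $y\in V$ such that $\langle y,\beta^\vee\rangle>0$ for only finitely many positive $\beta\in\Phi$ (the Tits cone, up to sign). It is clearly a convex cone. Since $s_k$ permutes the positive roots other than $\alpha_k$, the cone is $W$-stable, and applying $s_k$ lowers the number of such $\beta$ when $\langle y,\alpha_k^\vee\rangle>0$. So each $y\in T$ has a $W$-conjugate which pairs nonpositively with every $\alpha_k^\vee$.

\item[(c)] Suppose that $\Gamma(B_0)$ is connected. As operators on $V$ we have $A_0=\sum_i(1-s_i)$. Hence
$$M=2+\sum_i s_i=(n+2)-A_0$$
is a nonnegative irreducible matrix with positive diagonal. The Perron-Frobenius theorem gives a number $\rho>0$, a vector $v=\sum v_i\alpha_i$ with all $v_i>0$, and a linear form $h$ with all $h(\alpha_i)>0$, such that
$$Mv=\rho v,\qquad h\circ M=\rho h,\qquad \lim_{N\to\infty}\rho^{-N}M^Ny=h(y)v\quad(y\in V).$$
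With $\lambda=n+2-\rho$ we get $\langle v,\alpha_i^\vee\rangle=\lambda v_i$.

\item[(d)] If $\lambda=0$ in (c), then $A_0$ is affine. The $W$-fixed vectors of $Q$ then form a group $\ZZ\delta\neq0$, and $\Phi$ is a finite union of cosets of $6\ZZ\delta$ \cite[Corollary~4.3 and Proposition~6.3]{K}.
\end{enumerate}

Next we recall the \emph{c-vectors}. Attach the vectors $c_i=\alpha_i$ to $B_0$. When a matrix $B$ with vectors $c_1,\dots,c_n$ is mutated at $k$, let $\epsilon=\pm1$ be the sign of $c_k$ and attach to $\mu_k(B)$ the vectors
\begin{equation}
\label{eq:c}
c'_k=-c_k,\qquad c'_j=c_j+[\epsilon B_{k,j}]_+c_k\quad(j\ne k).
\end{equation}
We call any pair $(c,B)$ obtained in this way a \emph{seed}. Its vectors form a basis of $Q$. The following theorem, which also shows that $\epsilon$ is well defined, is due to Speyer and Thomas \cite{ST} and Reading and Speyer \cite[Corollary~3.29]{RS}. We state it as in \cite[Theorem~1.1]{S8}.

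\begin{theorem}
\label{th:RS}
In every seed $(c,B)$ the $c_i$ are real roots, and the matrix $C$ with $C_{i,j}=\langle c_j,c_i^\vee\rangle$ is a quasi-Cartan companion of $B$.
\end{theorem}

\section{Proof of the Main Result}
\label{sec:proof}

We need three lemmas. The first is the usual computation in rank two.

\begin{lemma}
\label{lem:two}
If $\beta,\gamma\in\Phi$ are linearly independent, then $s_\beta s_\gamma$ has order $m(x)$, where $x=\langle\beta,\gamma^\vee\rangle\langle\gamma,\beta^\vee\rangle$.
\end{lemma}

\begin{proof}
The number $x$ is a nonnegative integer. On the plane spanned by $\beta$ and $\gamma$, the product $s_\beta s_\gamma$ has determinant $1$ and trace $x-2$, and is not the identity. Its order is therefore infinite if $x\geq4$. If $x\leq3$, the plane is positive definite. The product then fixes its orthogonal complement and rotates the plane through $2\pi/m(x)$.
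\end{proof}

The second lemma is known from \cite{S6,S8}. Its proof uses Seven's idea of shortening a non-oriented cycle by mutation \cite[Lemma~3.3]{S6}. With Theorem~\ref{th:RS} at hand, the same induction covers oriented cycles as well.

\begin{lemma}
\label{lem:c}
In every seed, the reflections $s_{c_i}$ generate $W$, each real root is $W$-conjugate to some $c_i$, and the companion $C$ is admissible.
\end{lemma}

\begin{proof}
Use primes for the mutation at $k$. If $b=\epsilon B_{k,j}>0$, then \eqref{eq:c} gives $C'_{k,j}=-C_{k,j}-2b$. Since $|C'_{k,j}|=|C_{k,j}|=b$, this forces $C_{k,j}=-b$. So mutation applies $s_{c_k}$ to $c_k$ and to the $c_j$ with $\epsilon B_{k,j}>0$, and leaves the other vectors alone. It therefore changes neither the group generated by the $s_{c_i}$ nor the set $W\{c_1,\dots,c_n\}$. This proves the first two assertions.

We check the sign of a cycle $Z$ by induction on its length, for all seeds at once. Take a vertex $k$ of $Z$, with neighbors $i$ and $j$ in $Z$. The vectors at the remaining vertices of $Z$ are orthogonal to $c_k$.

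Suppose first that $i\to k\to j$. Then exactly one of $c_i,c_j$ is reflected, so
$$C'_{i,j}=C_{i,j}-C_{i,k}C_{k,j},$$
and the other edges of $Z-\{k\}$ keep their entries. If $Z$ is a triangle, compare this formula with \eqref{eq:mut}. The equality $|C'_{i,j}|=|B'_{i,j}|$ says that $C_{i,j}$ and $C_{i,k}C_{k,j}$ have the same sign exactly when $Z$ is oriented, as required. If $Z$ is longer, then $-C'_{i,j}=(-C_{i,k})(-C_{k,j})$ and $\Gamma(B')$ has an edge $i\to j$. Thus $Z-\{k\}$ is a shorter cycle in $\Gamma(B')$ with the same sign, oriented exactly when $Z$ is, and induction applies.

Otherwise we may suppose that every vertex is a source or a sink in $Z$, so that $Z$ has length at least $4$. Mutation at $k$ either reflects all the vectors on $Z$ or merely negates $c_k$, so it preserves the sign of $Z$. It reverses the two edges at $k$. The resulting cycle is still non-oriented and has a directed path through $i$, so the first case applies to it.
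\end{proof}

The third lemma lets us pass from the c-vectors to an arbitrary companion basis. Its first step uses the classical principle that a map preserving a solid cone has its leading eigenvector in the closure of that cone \cite{Bi}.

\begin{lemma}
\label{lem:rigid}
Let $\phi$ be an automorphism of $Q$ such that $\phi(\beta)\in\Phi$ and $\phi s_\beta\phi^{-1}=s_{\phi(\beta)}$ for all $\beta\in\Phi$. Then $\phi W\phi^{-1}=W$.
\end{lemma}

\begin{proof}
The map $\phi$ preserves the pairings $\langle y,\beta^\vee\rangle$. By (a), it therefore permutes the sublattices belonging to the components of $\Gamma(B_0)$, and some power $\phi^p$ preserves each of them. As $\phi^pW\phi^{-p}\subseteq\phi W\phi^{-1}\subseteq W$, we may assume that $\Gamma(B_0)$ is connected. We use the notation of (c).

If $\lambda=0$, then $\phi^{-1}(\delta)$ is fixed by $W$, so it is $\pm\delta$. Hence $\phi$ permutes the finitely many cosets in (d), which gives $\phi(\Phi)=\Phi$ and the claim.

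Let $\lambda\ne0$. Put $\gamma_i=\phi(\alpha_i)$, $r_i=s_{\gamma_i}$, $u=\phi(v)$ and $M'=\phi M\phi^{-1}=2+\sum r_i$. Then
\begin{equation}
\label{eq:u}
M'u=\rho u,\qquad r_iu-u=-\lambda v_i\gamma_i\neq0 .
\end{equation}
We are free to replace $\phi$ by $\pm g\phi$ with $g\in W$.

\smallskip
\emph{Step 1: we may assume that $\langle u,\alpha_k^\vee\rangle\leq0$ for all $k$.}
The cone $T$ contains a neighborhood of $-\lambda v$, so there is $y\in T$ with $h(\phi^{-1}y)\ne0$. Changing the sign of $\phi$ if necessary, we make this number positive. Since $M'$ preserves $T$ and $\rho^{-N}(M')^Ny\to h(\phi^{-1}y)u$, the vector $u$ lies in $\overline T$, and so do the $r_iu$. By \eqref{eq:u}, these $n+1$ vectors span $V$, and $\rho u=2u+\sum r_iu$ involves each of them with a positive coefficient. So $u$ is an interior point of $\overline T$, and $u\in T$ by convexity. Now apply (b).

\smallskip
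\emph{Step 2: the $r_i$ are the simple reflections.}
The determinant of $\phi$ has a nonzero term, so there is a permutation $\pi$ such that $\alpha_{\pi(i)}$ occurs in $\gamma_i$ for every $i$. Let $\gamma_i^+$ be the positive one of $\pm\gamma_i$. By (a) and Step~1,
$$r_iu-u=-\langle u,(\gamma_i^+)^\vee\rangle\,\gamma_i^+\ \geq\ -\langle u,\alpha_{\pi(i)}^\vee\rangle\,\alpha_{\pi(i)}=s_{\pi(i)}u-u .$$
Summing over $i$ gives $M'u\geq Mu$. But $h(M'u)=\rho h(u)=h(Mu)$, and $h$ is positive on the simple roots, so each of the $n$ inequalities is an equality. By \eqref{eq:u}, $\gamma_i$ is then a multiple of $\alpha_{\pi(i)}$. Thus $\phi s_i\phi^{-1}=s_{\pi(i)}$ for all $i$.
\end{proof}

\vskip 0.2cm
\noindent
{\bf Proof of Theorem~\ref{th:main}.}
Choose a seed $(c,B)$. By Lemma~\ref{lem:c}, both $A$ and $C$ are admissible, so they differ only by sign changes \cite[Theorem~2.11]{S3}. Indeed, the signs $A_{i,j}/C_{i,j}$ on the edges multiply to $1$ around each chordless cycle, hence around each closed path, as one sees by cutting along chords. They are therefore of the form $\eta_i\eta_j$ with $\eta_i=\pm1$. Replacing $\beta_i$ by $\eta_i\beta_i$, we may assume that $A=C$.

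The automorphism $\phi:c_i\mapsto\beta_i$ of $Q$ then satisfies $\phi s_{c_i}\phi^{-1}=t_i$. So $\phi W\phi^{-1}$ is the subgroup of $W$ generated by the $t_i$. Any real root has the form $\beta=g(c_i)$ with $g\in W$. Putting $g'=\phi g\phi^{-1}\in W$, we get $\phi(\beta)=g'(\beta_i)\in\Phi$ and $\phi s_\beta\phi^{-1}=g't_ig'^{-1}=s_{\phi(\beta)}$. By Lemma~\ref{lem:rigid}, the $t_i$ generate $W$.

The relations are independent of this argument. Part (i) is clear, and (ii) is Lemma~\ref{lem:two}. For (iii), rescale each $\beta_j$ on the cycle to a vector $f_j$ with $(f_j,f_j)=2$, so that $t_j(y)=y-(y,f_j)f_j$. Choose the signs of $f_2,\dots,f_d$ in turn so that $(f_j,f_{j+1})=-q_j$ for $j<d$. Admissibility then gives $(f_d,f_1)=q_d$. Since the cycle has no chords, all other pairs are orthogonal, and therefore
$$f:=t_2\cdots t_{d-1}(f_d)=f_d+q_{d-1}f_{d-1}+q_{d-2}q_{d-1}f_{d-2}+\dots+(q_2\cdots q_{d-1})f_2,$$
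$$(f_1,f)=q_d-q_1q_2\cdots q_{d-1}.$$
The element in (iii) is $s_{\beta_1}s_\gamma$ for the real root $\gamma=t_2\cdots t_{d-1}(\beta_d)$. This root is proportional to $f$, hence independent of $\beta_1$. As $(f,f)=2$, we have $\langle\beta_1,\gamma^\vee\rangle\langle\gamma,\beta_1^\vee\rangle=(f_1,f)^2=x$. Lemma~\ref{lem:two} finishes the proof. \qed

\end{document}
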